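\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}

\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}

\theoremstyle{remark}
\newtheorem{exa}[ntn]{Example}
\newtheorem{rmk}[ntn]{Remark}

\def\schluss{\hfill\ensuremath{\diamond}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\BM}{\mathrm{BM}}
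\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{subsection}

\begin{document}

\title[The Hodge conjecture for Laurent polynomials]{The Hodge
conjecture for Laurent polynomials with prescribed monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero locus of a Laurent polynomial with prescribed
monomials and very general coefficients. We prove the Hodge conjecture
for such fourfolds, and Grothendieck's generalized Hodge conjecture for
such threefolds, apart from finitely many families and their abelian
covers. In particular, both hold as soon as the number of monomials
exceeds an absolute constant. In each higher dimension we reduce both
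conjectures to finitely many families. The tools include a lattice
point criterion for the Hodge substructures of the Gau\ss--Manin
system, and a projection theorem for polytopes that miss a Galois orbit
of cosets of a lattice.
\end{abstract}

\keywords{Gau\ss--Manin, toric, hypergeometric, Laurent polynomial,
Hodge conjecture, coniveau, hollow polytope}
\subjclass{14C30, 14M25, 32S40, 33C70, 52B20}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Acknowledgements}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The starting point is the article \cite{RW} of Reichelt and Walther.
The proof of Theorem \ref{thm-proj} follows the plan of Nill and
Ziegler \cite{NZ}. Lemmas \ref{lem-orbit} and \ref{lem-deep} adapt
ideas of Lawrence \cite{Law}, Bilu \cite{Bil} and Pikhurko \cite{Pik}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
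\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A finite set $A$ of lattice points determines the Laurent polynomials
$f_x=\sum_{a\in A}x_at^a$ and their zero loci $Z_x$ in a torus. Since
the work of Gel'fand, Kapranov and Zelevinski\u\i\ \cite{GKZ}, the
periods of these hypersurfaces have been studied as solutions of
$A$-hypergeometric systems. Danilov and Khovanski\u\i\ \cite{DK},
Batyrev \cite{Bat93} and Stienstra \cite{Sti} described the mixed Hodge
structures of the smooth members. Reichelt \cite{Rei}, and then
Reichelt and Walther \cite{RW}, extended the comparison between the
Gau\ss--Manin system and the hypergeometric system across the singular
members.

This theory reads the Hodge structure of $Z_x$ off the lattice points.
In particular it detects Hodge classes that persist in the whole
family. They correspond to algebraic hypergeometric functions, a class
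with many sporadic members \cite{BH,Beu}. The question is whether these
Hodge classes are explained by geometry, that is, whether the Hodge
conjecture holds for very general $x$.

Results are known at two extremes. For sufficiently positive complete
linear systems on simplicial toric varieties, Bruzzo and Grassi
\cite{BG} showed that a very general member has no Hodge classes beyond
the ambient ones; see also \cite{BM}. If $A$ is the vertex set of a
simplex, there are no moduli and one obtains quotients of Fermat
varieties. These were studied by Ran \cite{Ran}, Shioda \cite{Shi} and
Aoki \cite{Aok}, and they fall under the recently announced Hodge
conjecture for abelian varieties with complex multiplication
\cite{OAI}, which we do not use. In between lie infinitely many
families that have both moduli and non-ambient Hodge classes. Already
in dimension four their members need not be uniruled, and the number of
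Hodge classes is unbounded (Example \ref{exa-dwork}).

We treat all sets $A$ at once. We isolate a class of families that we
call \emph{sporadic} and show that it is finite in each dimension
(Theorem \ref{thm-proj}). Suppose that the family of $A$ is not an
abelian cover of a sporadic one, and let $x$ be very general. We prove
that \emph{every smooth projective model of $Z_x$ satisfies the Hodge
conjecture if its dimension is four, and the generalized Hodge
conjecture if its dimension is three} (Theorem \ref{thm-main}). This
applies whenever the number of monomials exceeds an absolute constant.
For fourfolds it also suffices that $A$ contain the vertices of one
parallelogram. In arbitrary dimension $n$ we prove that \emph{either
conjecture, for the very general members of all families of dimension
at most $n$, follows from the finitely many sporadic cases} (Theorem
\ref{thm-reduction}).

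This falls short of a complete solution. We neither list nor settle the
sporadic families, and our bound on their size is not explicit. Beyond
dimension four, what we prove unconditionally outside these families
and their covers is that the middle Hodge classes are supported on a
divisor.

The cycles are found by fibering $Z_x$ by a monomial. Fibrations have
long been used for the Hodge conjecture \cite{Zuc,CM,Ara}; here the
issue is to show that a suitable one exists. Nill and Ziegler \cite{NZ}
proved that all but finitely many lattice polytopes without interior
lattice points project onto another such polytope. Batyrev
\cite{Bat23} proved a variant for hypersurfaces of negative Kodaira
dimension. Our polytopes do have interior lattice points in general,
and avoid only certain cosets of a sublattice. The monomial is
therefore chosen separately for each isotypic part of the cohomology.
Its special fibers are singular, and we control them through the
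Gau\ss--Manin system on the entire parameter space, as considered in
\cite{RW}.

The rest of this section fixes notation. In Section \ref{sec-hollow} we
translate the Hodge theory into a condition on lattice points and prove
the projection theorem. In Section \ref{sec-fib} we study fibrations by
monomials and deduce the main results.

\subsection{Families of Laurent polynomials}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{ntn}
Varieties are complex and may be reducible. Homology and cohomology
have rational coefficients. A statement holds for \emph{very general}
$x$ if it holds outside a countable union of proper closed algebraic
subsets.
\schluss\end{ntn}

\begin{dfn}
A \emph{configuration} of rank $d$ is a pair $(M,A)$, where $M$ is a
lattice of rank $d$ and $A\subset M$ is a finite set that contains $0$
and spans $M_\RR$. We let $P$ be the convex hull of $A$ and put
\[
T=\Spec\CC[M],\qquad f_x=\sum_{a\in A}x_at^a,\qquad
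Z_x=\{f_x=0\}\subseteq T\qquad(x\in\CC^A).
\]
We do not assume $\ZZ A=M$. The finite group
$G=\Hom(M/\ZZ A,\CC^*)\subset T$ acts freely on each $Z_x$. We write
$\vol_M(P)$ and $\vol(A)$ for the normalized volumes of $P$ with
respect to $M$ and $\ZZ A$. Two configurations are \emph{equivalent} if
an affine isomorphism of lattices carries one to the other.
\schluss\end{dfn}

A triangulation of $P$ that uses all points of $A$ shows that
\begin{equation}\label{eq-vol}
\vol_M(P)=[M:\ZZ A]\vol(A)\geq\vol(A)\geq|A|-d.
\end{equation}

Let $X_P$ be a smooth projective toric variety whose fan refines the
normal fan of $P$, with boundary $D=X_P\smallsetminus T$. The polytope
defines a nef and big line bundle $\calL$ on $X_P$. The polynomial
$f_x$ is a section of $\calL$, with zero scheme $\overline Z_x$. We
denote by $B\subset\CC^A$ the dense open set of \emph{nondegenerate}
$x$, for which $\overline Z_x$ is smooth and transversal to all torus
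orbits.

For a primitive vector $w\in M$ put $\bar M=M/\ZZ w$, and let $\bar A$
and $\bar P$ be the images of $A$ and $P$. We call $(\bar M,\bar A)$
the \emph{quotient along $w$}. Choose a linear map $h\colon M\to\ZZ$
with $h(w)=1$. The fiber of $t^w\colon Z_x\to\GG_m$ over $s$ is then
the hypersurface $Z_{\bar x(s)}$ of the quotient, where
\begin{equation}\label{eq-fiber}
\bar x(s)_b=\sum_{a\mapsto b}x_as^{h(a)}\qquad(b\in\bar A).
\end{equation}

\begin{dfn}
A configuration is \emph{cyclic} if $M/\ZZ A$ is a cyclic group,
possibly trivial. In this case we put
\[
M^\times=\{m\in M\mid\ZZ A+\ZZ m=M\}.
\]
For an integer $c\geq1$, a cyclic configuration is \emph{$c$-hollow} if
$\Int(cP)\cap M^\times=\emptyset$. The triple $(M,A,c)$ is
\emph{sporadic} if $2c\leq d-1$ and $(M,A)$ is $c$-hollow, but none of
its quotients is $c$-hollow.
\schluss\end{dfn}

For instance, the lattice points of three times the standard
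tetrahedron give a sporadic triple with $c=1$. It corresponds to cubic
surfaces.

\subsection{Borel--Moore homology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the homological form of the Hodge conjecture, for which we refer
to \cite[\S7]{Jan}. For a variety $Z$ put
\[
L_i(Z)=W_{-i}H_i^\BM(Z)=\bigl(\Gr^W_iH^i_c(Z)\bigr)^\vee.
\]
This is a polarizable Hodge structure of weight $-i$, the lowest weight
in $H_i^\BM(Z)$. A proper surjection of varieties induces a surjection
on $L_i$. For $Y\subseteq Z$ closed, the sequence
\begin{equation}\label{eq-loc}
L_i(Y)\longrightarrow L_i(Z)\longrightarrow
L_i(Z\smallsetminus Y)\longrightarrow0
\end{equation}
is exact. A subspace of $L_i(Z)$ is \emph{supported on $Y$} if it lies
in the image of $L_i(Y)$.

\begin{dfn}
A Hodge structure of weight $-i$ has \emph{niveau at most $k$} if all
its types $(-p,-q)$ satisfy $p,q\leq k$. Let $N_kL_i(Z)$ be the largest
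Hodge substructure of $L_i(Z)$ of niveau at most $k$. We write
$\rmC(Z,i,k)$ for the assertion that $N_kL_i(Z)$ is supported on a
closed subset of dimension at most $k$.
\schluss\end{dfn}

For smooth projective $Z$, the assertions $\rmC(Z,2k,k)$ form the Hodge
conjecture. All $\rmC(Z,i,k)$ together form the generalized Hodge
conjecture \cite{Gro}. The assertion $\rmC(Z,i,k)$ is trivial if
$i\geq2\dim Z-1$, since then $k\geq\dim Z$ or $i>2k$. Polarizable Hodge
structures are semisimple, so $N_k$ is an exact functor. Applying it to
the proper surjection $\coprod Y_j\to\bigcup Y_j$ gives the following.

\begin{lem}\label{lem-union}
Let $K\subseteq N_kL_i(Z)$ be supported on a finite union of closed
subsets $Y_j$, each of which satisfies $\rmC(Y_j,i,k)$. Then $K$ is
supported in dimension at most $k$.\qed
\end{lem}

Let $g$ be a regular function on $Z$ and let $s\in\CC$. Applying
$\rmR\Gamma_c\,g^*$ to the morphism $\QQ_s(-1)[-2]\to\QQ_\CC$ of
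complexes of mixed Hodge modules \cite{Sai} gives the Gysin morphism of
mixed Hodge structures
\begin{equation}\label{eq-gysin}
H^{i-2}_c(g^{-1}(s))(-1)\longrightarrow H^i_c(Z).
\end{equation}
We call its dual the \emph{restriction to the fiber}. Up to the Tate
twist, it maps $N_kL_i(Z)$ to $N_{k-1}L_{i-2}(g^{-1}(s))$.

For a cyclic configuration, the \emph{primitive part} $L_i(Z_x)^\times$
is the rational summand whose complexification is the sum of the
eigenspaces of the faithful characters of $G$. For an arbitrary
configuration, sort the characters of $G$ by the subgroups of $M/\ZZ A$
that they generate. This gives
\begin{equation}\label{eq-decomp}
L_i(Z_x)=\bigoplus_{M'}L_i(Z'_x)^\times.
\end{equation}
Here $M'$ runs through the lattices $\ZZ A\subseteq M'\subseteq M$ with
$M'/\ZZ A$ cyclic, and $Z'_x$ is the hypersurface of $(M',A)$. The
summands are embedded by pull-back along the finite \'etale maps
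$Z_x\to Z'_x$, which preserves the dimension of supports.

The spaces $L_{d-1}(Z_x)$ form a polarizable variation of Hodge
structure on $B$. By \cite{CDK}, outside countably many proper closed
algebraic subsets of $B$, every endomorphism of the Hodge structure
$L_{d-1}(Z_x)$ remains one under all parallel transports. For such $x$
the transport of $N_kL_{d-1}(Z_x)$ along any path is a Hodge
substructure with the same Hodge numbers. By maximality,
$N_kL_{d-1}(Z_x)$ is then the fiber of a subvariation of niveau at most
$k$.

\begin{ntn}\label{ntn-generic}
We fix a countable algebraically closed field $\kk\subset\CC$ over
which all these subsets, for all configurations, are defined. The
\emph{defect} of $x\in\CC^A$ is
\[
\df(x)=|A|-\trdeg_\kk\kk(x),
\]
and $x$ is \emph{generic} if $\df(x)=0$. A very general point is
generic, and a generic point lies in $B$. We are free to enlarge $\kk$
by countably many elements.
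\schluss\end{ntn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hollow configurations}\label{sec-hollow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that Hodge substructures of small niveau occur
only for hollow configurations, and that large hollow configurations
have hollow quotients.

\subsection{The pure part of the Gau\ss--Manin system}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Assume $d\geq2$. Let $V$ be the variation on $B$ with fibers
$V_x=\Gr^W_{d-1}H^{d-1}_c(Z_x)=L_{d-1}(Z_x)^\vee$. Let $\calV$ be the
associated holomorphic bundle. We write $\del_a$ for the action of
$\del/\del x_a$ on $\calV$ by the Gau\ss--Manin connection. The next
lemma goes back to \cite{DK,Bat93}.

\begin{lem}\label{lem-residue}
For $r\geq1$ and $m\in\Int(rP)\cap M$, the residue of
\[
(-1)^{r-1}(r-1)!\,\frac{t^m}{f_x^r}\,
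\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}
\]
is a global section $\omega_{m,r}$ of $\calV$. The group $G$ acts on it
by the character $m$, and
\begin{equation}\label{eq-contig}
\del_a\omega_{m,r}=\omega_{m+a,r+1}.
\end{equation}
For fixed $r$ these sections span $F^{d-r}\calV$ at every point of $B$.
\end{lem}

\begin{proof}
Write $\overline Z=\overline Z_x$. The relative cohomology
$H^\bullet(X_P\smallsetminus\overline Z,D\smallsetminus\overline Z)$
with its Hodge filtration is computed by
$\Omega^\bullet(\log(D+\overline Z))(-D)$. Since $\overline Z$ is
smooth and transversal to $D$, the Hodge filtration can be replaced by
the filtration by pole order along $\overline Z$, compare
\cite[3.1.11]{Del}. Thus $F^p$ is the image of the hypercohomology of
the complex with terms
\[
\Omega^j(\log D)\bigl(-D+(j-p+1)\overline Z\bigr)\simeq
\textstyle\bigwedge^jM\otimes\Omega^d\otimes\calL^{j-p+1}
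\qquad(j\geq p).
\]
These sheaves have no higher cohomology, as $\calL$ is nef and big. In
degree $d$, the space $F^{d-r+1}$ is therefore the image of
$H^0(X_P,\Omega^d(r\overline Z))$. The forms in the statement are a
basis of this last space.

In the exact residue sequence
\[
H^d(X_P\smallsetminus\overline Z,D\smallsetminus\overline Z)
\longrightarrow H^{d-1}_c(Z_x)(-1)\longrightarrow H^{d+1}_c(T)
\]
the last term has weight $2<d+1$. Hence the first term maps onto
$V_x(-1)$, and strictness for $F$ gives the last claim. The action of
$G$ is evident, and \eqref{eq-contig} follows by differentiating under
the integral sign.
\end{proof}

\begin{lem}\label{lem-inj}
Each $\del_a$ is injective on the global sections of $\calV$.
\end{lem}

\begin{proof}
Let $\Lambda\subset\CC^A$ be a line that is parallel to the $x_a$-axis
and meets $B$. A section killed by $\del_a$ is flat on $\Lambda\cap B$.
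By semisimplicity of the monodromy, it suffices to show that the image
of $H^{d-1}(\overline Z_x)$ in $H^{d-1}(Z_x)$ has no invariants over
$\Lambda\cap B$. Indeed, this image is dual to $V_x$ up to a twist.

The equation $f_x=0$ can be solved for $x_a$. Hence the total space of
the $Z_x$, $x\in\Lambda$, is isomorphic to $T$. Its closure in
$X_P\times\PP^1$ is smooth along $T$ and over $\Lambda\cap B$. Let $Y$
be a resolution of this closure that leaves the smooth locus unchanged.
An invariant class lifts to an invariant class of
$H^{d-1}(\overline Z_x)$, and so comes from $H^{d-1}(Y)$ by
\cite[4.1.1]{Del}. The map $H^{d-1}(Y)\to H^{d-1}(Z_x)$ factors through
$H^{d-1}(T)$. It is zero, because $H^{d-1}(T)$ is pure of weight
$2(d-1)\neq d-1$.
\end{proof}

\begin{prp}\label{prp-criterion}
Let $(M,A)$ be cyclic of rank $d\geq2$, let $c\geq1$, and let $x$ be
generic.
\begin{enumerate}
\item If $(M,A)$ is $c$-hollow, then $L_{d-1}(Z_x)^\times$ has niveau
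at most $d-1-c$.
\item Otherwise, $L_{d-1}(Z_x)^\times$ has no nonzero Hodge
substructure of niveau at most $d-1-c$.
\end{enumerate}
\end{prp}

\begin{proof}
The primitive part of $F^{d-c}\calV$ is spanned by the $\omega_{m,c}$
with $m\in\Int(cP)\cap M^\times$. Together with Hodge symmetry, this
proves (1).

For (2) choose $m\in\Int(cP)\cap M^\times$. Since $x$ is generic, the
primitive part of $N_{d-1-c}L_{d-1}(Z_x)$ is the fiber of a $G$-stable
subvariation. Let $\calK$ be the bundle of its dual. It is a quotient
of $\calV$ with $F^{d-c}\calK=0$, so $\omega_{m,c}$ maps to zero in
$\calK$. By semisimplicity $\calK$ is also a flat direct summand of
$\calV$, and Lemma \ref{lem-inj} applies to it.

Consider any $\omega_{m',r}$ with $m'\equiv m$ modulo $\ZZ A$. As
$0\in A$, the vectors $(1,a)$ generate $\ZZ\oplus\ZZ A$, which contains
$(r,m')-(c,m)$. By \eqref{eq-contig} there are monomials $\del^u$ and
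$\del^{u'}$ with
\[
\del^{u'}\omega_{m',r}=\del^u\omega_{m,c}.
\]
Lemma \ref{lem-inj} now shows that $\omega_{m',r}$ maps to zero in
$\calK$. Hence the eigenspace of the character $m$ in $\calK$ vanishes.
The faithful characters of $G$ are Galois conjugate, and $\calK$ comes
from a rational variation. Therefore $\calK=0$.
\end{proof}

\begin{exa}\label{exa-dwork}
Let $g_0,\dots,g_5$ be polynomials of degree $e\geq2$ with generic
coefficients, and let $A\subset\ZZ^5$ be the support of
\[
g_0(z)+g_1(z)t_1^5+\dots+g_4(z)t_4^5+g_5(z)t_1t_2t_3t_4.
\]
Take $M=\ZZ A+\ZZ(1,2,3,4,0)$. For $m\in M^\times$ the numbers
$m_1,\dots,m_4$ and $m_0=10-m_1-\dots-m_4$ are distinct modulo $5$.
Their sum is less than $15$, so they cannot all be positive. Thus
$(M,A)$ is $2$-hollow, and so is its quotient along $(0,0,0,0,1)$. It
follows that $L_4(Z_x)^\times$ consists of Hodge classes. A count of
Euler characteristics over the orbits of $\PP^4\times\PP^1$ gives it
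dimension $20e$. The fourfold is not uniruled, since $(1,1,1,1,1)$ is
an interior lattice point of $P$. The function $z$ fibers it in
quotients of Dwork quintics, among which the nodal quintic of
\cite{Sch} occurs $5e$ times.
\schluss\end{exa}

\subsection{Galois orbits of torsion points}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The group $\widehat\ZZ^\times$ acts on $(\QQ/\ZZ)^N$ by multiplication.
We call its orbits \emph{Galois orbits}.

\begin{lem}\label{lem-orbit}
Every open set $\Omega\subseteq(\RR/\ZZ)^N$ has a compact subset
$\Omega'$ such that each Galois orbit that meets $\Omega$ also meets
$\Omega'$.
\end{lem}

\begin{proof}
Let $\Omega_1\subseteq\Omega_2\subseteq\cdots$ be compact subsets of
$\Omega$ whose interiors cover $\Omega$. If the lemma fails, there are
torsion points $\sigma_j\in\Omega$ whose orbits miss $\Omega_j$. Pass
to a diagonal subsequence such that for each character
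$\lambda\in\ZZ^N$ either $\lambda(\sigma_j)$ is eventually constant, or
its order tends to infinity. The characters of the first kind form a
finitely generated group $\Lambda$. After dropping finitely many terms,
all $\sigma_j$ lie in one coset $\Gamma$ of the closed subgroup
$\Lambda^\perp$.

Choose $q\geq1$ with $q\lambda(\sigma_j)=0$ for all
$\lambda\in\Lambda$. Let $O_j\subseteq\Gamma$ be the orbit of
$\sigma_j$ under the units congruent to $1$ modulo $q$. For
$\lambda\notin\Lambda$, the mean of $\exp(2\pi i\lambda)$ over $O_j$ is
the mean of the conjugates of the root of unity
$\exp(2\pi i\lambda(\sigma_j))$ over $\QQ(\mu_q)$. The number of
distinct conjugates tends to infinity. Their sum has absolute value at
most $1$: it is the product of the corresponding sums for the
components of prime power order, and each of those is $0$ or a root of
unity. Hence the mean tends to $0$.

By Weyl's criterion the sets $O_j$ become equidistributed in $\Gamma$.
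Fix a term of the sequence. It lies in $\Gamma$ and has a neighborhood
that is contained in $\Omega_j$ for all large $j$. This neighborhood
meets $O_j$ for large $j$, a contradiction.
\end{proof}

\begin{lem}\label{lem-deep}
For all $d,c\geq1$ there is a number $\delta\in(0,1)$ with the
following property. If a cyclic configuration of rank $d$ is not
$c$-hollow, then some $m\in M^\times$ satisfies
\[
m+\delta(P-P)\subseteq\Int(cP).
\]
\end{lem}

\begin{proof}
Put $N=2d+2$. For $\eta\geq0$ let $\Omega(\eta)$ be the image in
$(\RR/\ZZ)^N$ of the open set
\[
\bigl\{\lambda\in\RR^N\bigm|\lambda_j>\eta\text{ for all }j,\
\textstyle\sum_j\lambda_j<c+1\bigr\}.
\]
By Lemma \ref{lem-orbit} there is an $\eta\in(0,1)$, depending only on
$d$ and $c$, such that every Galois orbit that meets $\Omega(0)$ meets
$\Omega(\eta)$.

Let $a_1,\dots,a_{d+1}\in A$ span a simplex of maximal volume, and let
$m_0\in\Int(cP)\cap M^\times$. Subtract from $(c,m_0)$ a small positive
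rational multiple of $\sum_{j\leq d+1}(1,a_j)$ and apply
Carath\'eodory's theorem. This gives
\[
(c,m_0)=\sum_{j=1}^N\lambda_j(1,a_j),\qquad a_j\in A,\quad
\lambda_j\in\QQ_{>0},
\]
where points are repeated if necessary. By the choice of $\eta$ there
are an integer $u$ prime to $[M:\ZZ A]$ and a vector
$\lambda'\equiv u\lambda$ modulo $\ZZ^N$ with $\lambda'_j>\eta$ and
$\sum\lambda'_j<c+1$. This sum is an integer. After adding a
nonnegative integer to $\lambda'_1$ we may assume that it equals $c$.
The point $m=\sum\lambda'_ja_j$ is congruent to $um_0$ modulo $\ZZ A$,
so it lies in $M^\times$.

By maximality of the simplex, the barycentric coordinates of any point
of $P$ have absolute value at most $1$. Every element of $P-P$ thus has
the form $\sum_{j\leq d+1}\mu_ja_j$ with $\sum\mu_j=0$ and
$|\mu_j|\leq2$. Hence $\delta=\eta/2$ has the required property.
\end{proof}

\subsection{Hollow quotients}
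%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $M=\ZZ A$ the following theorem is due to Nill and Ziegler
\cite{NZ}. We need a bound that does not depend on the index of $\ZZ A$
in $M$.

\begin{thm}\label{thm-proj}
For each $d$ there is a number $v(d)$ such that every sporadic triple
of rank $d$ has $\vol_M(P)\leq v(d)$. Up to equivalence, there are only
finitely many sporadic triples of rank $d$.
\end{thm}

\begin{proof}
Let $(M,A,c)$ be sporadic, and put $v=\vol_M(P)$ and
$\eps=2(d!/v)^{1/d}$. By Minkowski's theorem, $\eps(P-P)$ contains a
primitive vector $w\in M$. So $P$ contains a segment $[p,p+w/\eps]$.

The quotient along $w$ is not $c$-hollow. Lemma \ref{lem-deep} gives
$\bar m\in\bar M^\times$ with
$\bar m+\delta(\bar P-\bar P)\subseteq\Int(c\bar P)$. As $c<d$, we may
take $\delta$ to depend on $d$ alone. In particular,
\[
\bar m-\delta\bar p+\delta\bar P\subseteq(c-\delta)\bar P+\delta\bar P.
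\]
By cancellation for convex bodies,
$\bar m=\delta\bar p+(c-\delta)\bar q$ for some $q\in P$. The segment
$\delta[p,p+w/\eps]+(c-\delta)q$ lies in $cP$ and projects to $\bar m$.
Since $\bar m$ is interior to $c\bar P$, the open segment lies in
$\Int(cP)$. Thus $\Int(cP)$ contains $J\geq\delta/\eps-1$ consecutive
lattice points $m+jw$ above $\bar m$.

Write $M/\ZZ A=\ZZ/n$, and let $\nu$ be the number of primes that
divide $n$. The elements $m$ and $w$ together generate $\ZZ/n$, because
$\bar m\in\bar M^\times$. Hence for each prime $\ell\mid n$, at most
one class of $j$ modulo $\ell$ makes $m+jw$ vanish in $\ZZ/\ell$. By
inclusion and exclusion, at least
\[
J\prod_{\ell\mid n}(1-1/\ell)-2^\nu\geq2^{-\nu}J-2^\nu
\]
of our points belong to $M^\times$. But $(M,A)$ is $c$-hollow, so
$J\leq4^\nu$. There is a constant $C_d$ with $4^\nu\leq C_dn^{1/(2d)}$
for all $n$, and $n\leq v$ by \eqref{eq-vol}. We obtain
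\[
\frac{\delta}{2}\Bigl(\frac{v}{d!}\Bigr)^{1/d}-1\leq C_dv^{1/(2d)},
\]
which bounds $v$.

For the last claim, choose affine coordinates in which a simplex of
maximal volume with vertices in $A$ is the standard simplex. Then $M$
contains $\ZZ^d$ with index at most $v(d)$, and
$A\subseteq M\cap[-1,1]^d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibrations by monomials}\label{sec-fib}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first show that supports in the general fiber of a monomial spread
out, up to finitely many special fibers. These special fibers are not
generic members of their family. We cut them by further monomials,
which lowers the defect and makes an induction on the rank possible.

\subsection{Spreading out supports}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lem}\label{lem-spread}
Let $\pi\colon Z\to\GG_m$ be a morphism of affine varieties, and let a
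finite abelian group $H$ act on $Z$ over $\GG_m$. Let $\eps\in\QQ[H]$
be an idempotent and $K\subseteq\eps L_i(Z)$ a subspace. Suppose that
uncountably many fibers $Y$ of $\pi$ have a closed subset of dimension
at most $k-1$ that supports both $\eps L_{i-1}(Y)$ and the restriction
of $K$ to $L_{i-2}(Y)$. Then $K$ is supported on the union of finitely
many fibers and a closed subset of dimension at most $k$.
\end{lem}

\begin{proof}
We may take the given subsets to be $H$-stable. We may also discard
finitely many fibers, so that $\pi$ is topologically locally trivial.
The restrictions of a class in $K$ then form a flat section.

The $H$-stable closed subsets of dimension at most $k-1$ in the fibers
are parametrized by countably many varieties over $\GG_m$. After
stratifying, each parameter variety is smooth and connected, the family
of pairs over it is topologically locally trivial, and the weight
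filtrations are locally constant. One of these varieties, say $S$,
contains given subsets from infinitely many fibers, and so dominates
$\GG_m$. The two support conditions are locally constant on $S$, hence
hold at all its points.

Choose a curve in $S$ that dominates $\GG_m$. Let $Z'\subseteq Z$ be
the closure of the union of the corresponding subsets. It is $H$-stable
of dimension at most $k$. For a sufficiently small dense open set
$U\subseteq\GG_m$, put $Z^\circ=\pi^{-1}(U)\smallsetminus Z'$. By
\eqref{eq-loc}, on each fiber $Y^\circ$ of $Z^\circ\to U$ the
restriction of $K$ vanishes and $\eps L_{i-1}(Y^\circ)=0$.

We may assume that the spaces $H^j_c(Y^\circ)$ form admissible
variations of mixed Hodge structure $\calR^j$ on $U$. Since
$H^0_c(U,\calR^j)=0$, the Leray spectral sequence gives an exact
sequence of mixed Hodge structures \cite{Sai}
\[
0\longrightarrow H^2_c(U,\calR^{i-2})\longrightarrow H^i_c(Z^\circ)
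\longrightarrow H^1_c(U,\calR^{i-1})\longrightarrow0.
\]
Its first term is the image of the Gysin map \eqref{eq-gysin} of a
fiber. Therefore the image of $K$ in $H^\BM_i(Z^\circ)$ lies in the
dual of $H^1_c(U,\eps\calR^{i-1})$. The variation $\eps\calR^{i-1}$ has
weights at most $i-2$, so this dual has weights at least $-i+1$. As $K$
lies in $W_{-i}$, its image is zero.
\end{proof}

\subsection{Singular fibers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lem}\label{lem-defect}
Let $(M,A)$ have rank $d\geq1$, let $x\in\CC^A$, and let $\bar x(s)$ be
as in \eqref{eq-fiber}.
\begin{enumerate}
\item For all $w$ and all $s\in\CC^*$ one has
$\df(\bar x(s))\leq\df(x)+1$. If $s$ is transcendental over $\kk(x)$,
then $\df(\bar x(s))\leq\df(x)$.
\item If $\df(x)\geq1$, then there is a $w$ such that
$\df(\bar x(s))\leq\df(x)-1$ for all $s$ transcendental over $\kk(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
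The field $\kk(x,s)$ is generated over $\kk(\bar x(s))$ by $s$ and
$|A|-|\bar A|$ of the $x_a$. This proves (1).

For (2) let $S\subset\CC^A$ be the smallest subvariety defined over
$\kk$ that contains $x$. It is smooth at $x$. Its conormal space $N$ at
$x$ has dimension $\df(x)$ and is defined over $\kk(x)$. Choose
$\xi\in N$ with entries in $\kk(x)$ and with $\xi_a\neq0$ for some $a$.
Choose $a'\neq a$ in $A$, and let $w$ be primitive and parallel to
$a-a'$.

Let $s$ be transcendental over $\kk(x)$. Formula \eqref{eq-fiber}
defines a morphism $S\times\GG_m\to\CC^{\bar A}$. By generic
smoothness, $\df(\bar x(s))$ is the dimension of the cokernel of its
differential at $(x,s)$. This is at most the dimension of the space of
covectors $\eta$ on $\CC^{\bar A}$ whose pull-back
$(\eta_{\bar b}s^{h(b)})_{b\in A}$ lies in $N$. The pull-back is
injective, and each $\xi'$ in its image satisfies
$\xi'_as^{h(a')}=\xi'_{a'}s^{h(a)}$. The covector $\xi$ does not, since
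$h(a)\neq h(a')$ and $s$ is transcendental. So the dimension in
question is smaller than $\dim N$.
\end{proof}

\begin{lem}\label{lem-vanish}
For every $x\in\CC^A$ one has $L_i(Z_x)=0$ if $d-1+\df(x)<i<2d-2$.
\end{lem}

\begin{proof}
Let $\jmath\colon\GG_m\to\CC$ be the inclusion and put
$E^j(x)=H^j_c(T,f_x^*\rmR\jmath_*\QQ)$. Up to duality and a shift,
these are the stalks of the constructible counterpart of the
Gau\ss--Manin system $q_+j_{U\dag}\calO_U$ of \cite{RW}. They fit into
a long exact sequence with the Gysin maps,
\begin{equation}\label{eq-E}
H^{j-2}_c(Z_x)(-1)\to H^j_c(T)\to E^j(x)\to H^{j-1}_c(Z_x)(-1)\to
H^{j+1}_c(T).
\end{equation}
Put $e=\df(x)$. We show by induction on $d$ that $E^j(x)=0$ for
$j>d+e$.

For $d=0$ this is clear, since $x=0$ has defect $1$. Let $d\geq1$. If
$e=0$, then $x$ is nondegenerate. By the Lefschetz theorem of
\cite[\S3]{DK}, the map $H^i_c(Z_x)(-1)\to H^{i+2}_c(T)$ is then
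bijective for $i>d-1$ and surjective for $i=d-1$. The claim follows
from \eqref{eq-E}.

If $e\geq1$, choose $w$ as in Lemma \ref{lem-defect}(2). The
constructible sheaf $\calR^b=\rmR^b(t^w)_!f_x^*\rmR\jmath_*\QQ$ on
$\GG_m$ has stalks $E^b(\bar x(s))$. By induction and Lemma
\ref{lem-defect}, it is zero for $b>d+e$ and has finite support for
$b>d+e-2$. So $H^a_c(\GG_m,\calR^b)=0$ for $a+b>d+e$, which proves the
claim.

For $i>d-1+e$ the sequence \eqref{eq-E} now embeds $H^i_c(Z_x)(-1)$
into $H^{i+2}_c(T)$. The latter is pure of weight $2(i+2-d)$, and this
is less than $i+2$ when $i<2d-2$.
\end{proof}

\begin{prp}\label{prp-step}
Let $(M,A)$ be cyclic of rank $d\geq3$, and let $w\in M$ be primitive.
Suppose that for each generic hypersurface $Y$ of the quotient along
$w$, the space $L_{d-2}(Y)^\times$ is supported in dimension at most
$k-1$. Then for generic $x$ the space $L_{d-1}(Z_x)^\times$ is
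supported on the union of a closed subset of dimension at most $k$ and
finitely many fibers of $t^w$. These fibers have defect at most $1$ and
dimension at most $d-2$.
\end{prp}

\begin{proof}
The subgroup $H=\Hom(\bar M/\ZZ\bar A,\CC^*)$ of $G$ preserves the
fibers of $t^w$. Let $\eps\in\QQ[H]$ be the projector onto its faithful
characters. A faithful character of $G$ is faithful on $H$, so
$L_{d-1}(Z_x)^\times\subseteq\eps L_{d-1}(Z_x)$.

By Lemma \ref{lem-defect}(1), all but countably many fibers $Y$ are
generic. They are smooth and affine of dimension $d-2$, so
$H^\BM_{d-3}(Y)=0$. Lemma \ref{lem-spread} therefore applies with
$i=d-1$. Finally, each $\bar x(s)$ has defect at most $1<|\bar A|$, and
is in particular nonzero.
\end{proof}

\subsection{Reduction to the sporadic families}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the next theorem, $\ell=0$ is the case of the Hodge conjecture and
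$\ell=\infty$ that of the generalized Hodge conjecture. By Theorem
\ref{thm-proj}, its first condition concerns finitely many families.

\begin{thm}\label{thm-reduction}
For $n\geq0$ and $0\leq\ell\leq\infty$ the following are equivalent.
\begin{enumerate}
\item For every sporadic triple $(M,A,c)$ of rank $d\leq n+1$ with
$d-1-2c\leq\ell$, and very general $x$, the space
$L_{d-1}(Z_x)^\times$ is supported in dimension at most $d-1-c$.
\item For every configuration of rank at most $n+1$, and very general
$x$, the smooth projective variety $\overline Z_x$ satisfies
$\rmC(\overline Z_x,i,k)$ whenever $2k-i\leq\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq-loc} and Proposition \ref{prp-criterion}(1), the second
condition implies the first. Assume (1), and enlarge $\kk$ so that it
holds for all generic $x$. We prove the following statement by
induction on $d\leq n+1$.
\begin{quote}
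$\rmS(d)$: For every configuration of rank $d$ and every $x\in\CC^A$,
the assertion $\rmC(Z_x,i,k)$ holds if $i\geq d-1+\df(x)$ and
$2k-i\leq\ell$.
\end{quote}
If $d=0$, or $x=0$, or $i\geq2d-3$, then $i\geq2\dim Z_x-1$ and there
is nothing to prove. So let $x\neq0$ and $d-1+\df(x)\leq i\leq2d-4$. In
particular $d\geq3$.

\emph{Case 1: $\df(x)\geq1$.} Choose $w$ as in Lemma
\ref{lem-defect}(2). Let $Y=Z_{\bar x(s)}$ with $s$ transcendental over
$\kk(x)$. Then
\[
d-2+\df(\bar x(s))\leq i-2\qquad\text{and}\qquad i-1<2(d-1)-2.
\]
Thus $L_{i-1}(Y)=0$ by Lemma \ref{lem-vanish}, and $\rmC(Y,i-2,k-1)$
holds by $\rmS(d-1)$. Apply Lemma \ref{lem-spread} with trivial $H$. It
shows that $N_kL_i(Z_x)$ is supported on the union of a subset of
dimension at most $k$ and finitely many fibers $F$. These have defect
at most $\df(x)+1$, so $\rmS(d-1)$ gives $\rmC(F,i,k)$. We conclude by
Lemma \ref{lem-union}.

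\emph{Case 2: $\df(x)=0$.} By Lemma \ref{lem-vanish} we may assume
$i=d-1$. Put $c=d-1-k$. The assertion is trivial unless
$1\leq c\leq(d-1)/2$. By \eqref{eq-decomp} it suffices to treat the
primitive part for a cyclic configuration. By Proposition
\ref{prp-criterion}(2) we may assume that this configuration is
$c$-hollow. If $(M,A,c)$ is sporadic, then (1) applies, because
$d-1-2c=2k-i\leq\ell$.

Otherwise the quotient along some $w$ is $c$-hollow. For its generic
hypersurfaces $Y$, the space $L_{d-2}(Y)^\times$ has niveau at most
$d-2-c=k-1$ by Proposition \ref{prp-criterion}(1). It is supported in
dimension at most $k-1$ by $\rmS(d-1)$, since $2(k-1)-(d-2)\leq\ell$.
So Proposition \ref{prp-step} applies. The fibers $F$ that occur there
have defect at most $1$, and $\rmS(d-1)$ gives $\rmC(F,d-1,k)$. Lemma
\ref{lem-union} completes the induction.

Now let $x$ be generic. As $Z_x$ is smooth and affine, $L_i(Z_x)=0$ for
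$i<d-1$. Hence $\rmC(Z_x,i,k)$ holds whenever $2k-i\leq\ell$. The torus
orbits stratify $\overline Z_x$ by products $Z'\times\GG_m^j$, where
$Z'$ is a generic hypersurface for the configuration given by a face of
$P$. Since $L_i(Z'\times\GG_m^j)=L_{i-2j}(Z')(j)$, the strata satisfy
the same assertions. Adding one stratum at a time and using Lemma
\ref{lem-union}, we obtain (2).
\end{proof}

\begin{rmk}
If $|A|=d+1$, then $Z_x$ is a quotient of an open subset of a Fermat
hypersurface. The motive of the latter is built from Fermat curves
\cite{SK}. The generalized Hodge conjecture for abelian varieties with
complex multiplication, announced in \cite{OAI}, therefore covers the
sporadic triples of this kind.
\schluss\end{rmk}

\subsection{Threefolds and fourfolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If one only asks for support on a divisor, the special fibers in
Proposition \ref{prp-step} need no further study. This leads to
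unconditional results.

\begin{dfn}
A configuration $(M,A)$ is \emph{$c$-exceptional} if $(M',A,c)$ is
sporadic for some lattice $M'$ with $\ZZ A\subseteq M'\subseteq M$.
\schluss\end{dfn}

The hypersurfaces of a $c$-exceptional configuration are abelian
\'etale covers of the members of one of the finitely many sporadic
families of their dimension. By \eqref{eq-vol} and Theorem
\ref{thm-proj}, a configuration is never exceptional if
$\vol(A)>v(d)$, and in particular if $|A|>v(d)+d$.

\begin{thm}\label{thm-main}
Let $(M,A)$ be a configuration of rank $d$, let $x$ be very general,
and let $X$ be any smooth projective variety birational to $Z_x$.
\begin{enumerate}
\item If $\dim X=2p\geq2$ and $(M,A)$ is not $p$-exceptional, then
every Hodge class in $H^{2p}(X)$ is supported on a divisor.
\item If $\dim X=3$ and $(M,A)$ is not $1$-exceptional, then $X$
satisfies the generalized Hodge conjecture.
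\item If $\dim X=4$ and $(M,A)$ is not $2$-exceptional, then $X$
satisfies the Hodge conjecture.
\item If $\dim X=4$ and $P\cap\ZZ A$ contains the four vertices of a
two-dimensional parallelogram, then $X$ satisfies the Hodge conjecture.
\end{enumerate}
\end{thm}

\begin{proof}
Take $x$ generic. The varieties $X$ and $Z_x$ share a dense open
subset. By \eqref{eq-loc} and the exactness of $N_k$, if
$N_kL_{d-1}(Z_x)$ is supported on a divisor, then so is
$N_kL_{d-1}(X)$. We verify this for $k=d-1-c$, where $c$ equals $p$,
$1$, $2$ and $2$ in the four cases. By \eqref{eq-decomp} and
Proposition \ref{prp-criterion}(2) we may assume that $(M,A)$ is cyclic
and $c$-hollow. We must then show that $L_{d-1}(Z_x)^\times$ is
supported on a divisor.

In the first three cases $(M,A,c)$ is not sporadic, so some quotient is
$c$-hollow. Let $Y$ be one of its generic hypersurfaces. In cases (1)
and (3), the Hodge structure $L_{2c-1}(Y)^\times$ has niveau at most
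$c-1$ and is therefore zero. In case (2), $L_2(Y)^\times$ consists of
Hodge classes on a surface. It is supported on curves by the Lefschetz
theorem on $(1,1)$-classes. In each case Proposition \ref{prp-step},
with $k=d-2$, gives the divisor.

In case (4) let $Q=a+[0,1]u+[0,1]u'\subseteq P$ be the parallelogram,
with $a,u,u'\in\ZZ A$. Put $\Pi=\RR u+\RR u'$. We claim that the image
of $A$ in the lattice $M_1=M/(M\cap\Pi)$ of rank $3$ is $1$-hollow.
Suppose that $m_1\in M_1^\times$ is interior to the image of $P$.
Generators lift along surjections of finite cyclic groups, so $m_1$ has
a preimage $m\in M^\times$. Choose $y\in\Int(P)\cap(m+\Pi)$. Then $y+Q$
lies in $\Int(2P)$ and in the plane $m+a+\Pi$. It contains a
fundamental domain for $\ZZ u+\ZZ u'$ in this plane, and so meets
$m+a+\ZZ u+\ZZ u'\subseteq M^\times$. This contradicts $2$-hollowness
and proves the claim. As before, the primitive part of $L_2$ for this
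configuration of rank $3$ is supported on curves. The lattice $M_1$ is
reached from $M$ by two successive quotients, and two applications of
Proposition \ref{prp-step} give the divisor.

This proves (1). It also proves the generalized Hodge conjecture for
$H^3(X)$ in case (2). In cases (3) and (4), each Hodge class in
$H^4(X)$ is now the Gysin image of a Hodge class of degree two on a
resolution of a divisor. It is therefore algebraic. In all other
degrees, the conjectures asserted in (2), (3) and (4) follow from the
theorem on $(1,1)$-classes and the hard Lefschetz theorem.
\end{proof}

\end{document}
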